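\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\Pr{\mathbb{P}}
\def\Ex{\mathbb{E}}
\def\Bin{\mathrm{Bin}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}

\begin{document}
\title{Partite tilings in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine asymptotically the minimum $d$-degree which forces an almost perfect $K$-tiling in a $k$-uniform hypergraph, for all $1\le d<k$ and every complete $k$-partite $k$-uniform hypergraph $K$. More precisely, if $K$ has $m$ vertices and classes of sizes $m_1\le\dots\le m_k$, then the threshold density is the largest of the binomial tails $\Pr(\Bin(k-d,(m_1+\dots+m_j)/m)\ge j)$. We obtain the corresponding result for tilings of any given linear size. We also determine the threshold for perfect $K$-tilings, up to a covering constant which depends only on $k$ and $d$ and which plays no role if, for example, $m_1=1$ or all $m_i$ have the same parity. This extends results of Mycroft and of Han, Zang and Zhao, as well as the recently established asymptotic threshold for perfect matchings. The main step is a sharp version of Feige's inequality for order statistics.
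\end{abstract}

\maketitle

\section{Introduction}

Given $k$-uniform hypergraphs ($k$-graphs) $K$ and $H$, a \emph{$K$-tiling} in $H$ is a set of vertex-disjoint copies of $K$. It is \emph{perfect} if every vertex of $H$ lies in one of these copies. So if $K$ is a single edge, then a $K$-tiling is a matching. For $1\le d<k$, the \emph{minimum $d$-degree} $\delta_d(H)$ is the largest integer $D$ such that each set of $d$ vertices lies in at least $D$ edges. We write $t_d(K)$ for the infimum of all $\delta$ such that, for all large $n$ divisible by $|K|$, every $n$-vertex $k$-graph $H$ with $\delta_d(H)\ge\delta\binom{n}{k-d}$ has a perfect $K$-tiling. For graphs, Koml\'os~\cite{komlos} found the threshold for almost perfect tilings, and K\"uhn and Osthus~\cite{ko} determined $t_1(K)$ for every $K$. A central aim of the area is to obtain such results for hypergraphs (see the survey~\cite{zhao}).

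The case of matchings is now understood. R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs} settled $d=k-1$. For $k=3$ and $d=1$, the threshold was found asymptotically by H\`an, Person and Schacht~\cite{hps}, and exactly by K\"uhn, Osthus and Treglown~\cite{kot} and by Khan~\cite{khan}. Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{afh} related the general case to tail bounds for sums of independent random variables. The bound required was conjectured by Feige~\cite{feige}. It was recently proved by Fu, Han, Wang, Yan, Zhang and Zhou~\cite{fu} and by Nie and Wei~\cite{nw}, building on a theorem of Vlassis and Thomas~\cite{vt}. It follows that $t_d(K)=\max\{1/2,1-(1-1/k)^{k-d}\}$ if $K$ is an edge. Han, Lu, Wang and Yuan~\cite{hlwy} then obtained the exact threshold. See~\cite{clz,csw,ling} for related advances.

The natural next case is that of $k$-partite $K$, since these are precisely the $k$-graphs of Tur\'an density zero. Here results have been confined to the largest values of $d$. Mycroft~\cite{mycroft} determined $t_{k-1}(K)$ for all complete $k$-partite $K$. Han, Zang and Zhao~\cite{hzz} determined $t_1(K)$ for all complete $3$-partite $K$. Lang~\cite{lang} showed that tiling thresholds are governed by three kinds of obstruction (space, divisibility and covering), and applied this in the case $d=k-2$. We know of no general result for $d\le k-3$. The main difficulty is the space obstruction, which already contains the matching problem.

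In this paper we determine the space threshold for all $k$ and $d$. From now on, $K=K(m_1,\dots,m_k)$ is the complete $k$-partite $k$-graph with classes of sizes $1\le m_1\le\dots\le m_k$. We put $M_j:=m_1+\dots+m_j$ and $m:=M_k$. For $0<\beta\le1$ let
$$\sigma_d(K,\beta):=\max_{1\le j\le k-d}\Pr\big(\Bin(k-d,\beta M_j/m)\ge j\big),\qquad \sigma_d(K):=\sigma_d(K,1).$$

\begin{thm}\label{almost}
For all $1\le d<k$, every complete $k$-partite $k$-graph $K$ and all $0<\eps<\beta\le1$ there is an $n_0\in\mathbb N$ with the following property. If $H$ is a $k$-graph on $n\ge n_0$ vertices and
$$\delta_d(H)\ge(\sigma_d(K,\beta)+\eps)\binom{n}{k-d},$$
then $H$ has a $K$-tiling which covers at least $(\beta-\eps)n$ vertices.
\end{thm}

To see that $\sigma_d(K,\beta)$ cannot be lowered, fix $j$ and $\beta'<\beta$. Let $W$ be a set of $\lfloor\beta'M_jn/m\rfloor$ of the $n$ vertices, and let $H$ consist of all $k$-sets with at least $j$ vertices in $W$. Every copy of $K$ in $H$ has at least $j$ of its classes inside $W$, so it uses at least $M_j$ vertices of $W$. Thus no $K$-tiling covers more than $\beta'n$ vertices, while $\delta_d(H)/\binom n{k-d}$ tends to $\Pr(\Bin(k-d,\beta'M_j/m)\ge j)$.

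For perfect tilings we need two further constants. Given a prime $p$, let
$$\lambda_{k,d}(p):=\sup_{Y,\,b}\ \min_{a_1,\dots,a_d}\Pr(a_1+\dots+a_d+Y_1+\dots+Y_{k-d}=b).$$
Here $Y$ ranges over the non-constant random elements of $\mathbb Z_p$, the $Y_i$ are independent copies of $Y$, $b\in\mathbb Z_p$, and the $a_i$ range over the support of $Y$. Different choices of $a_1$ give disjoint events, so $\lambda_{k,d}(p)\le1/2$. Equality holds for $p=2$. Let $g:=\gcd(m_2-m_1,\dots,m_k-m_1)$, so $g=0$ if all $m_i$ are equal. If $\gcd(m_1,\dots,m_k)>1$, put $\lambda_d(K):=1/2$. Otherwise let $\lambda_d(K)$ be the largest of the following numbers: $\lambda_{k,d}(p)$ for each prime $p$ dividing $g$, the number $2^{1-k}$ if $d=1$, and $0$.

Call a vertex $v$ of a $k$-graph \emph{lonely} if no $(k-1)$-set forms an edge both with $v$ and with some other vertex. Let $\kappa_{k,d}$ be the limit superior, as $n\to\infty$, of the maximum of $\delta_d(H)/\binom n{k-d}$ over all $n$-vertex $k$-graphs $H$ with a lonely vertex. Clearly $\kappa_{k,d}\le1/2$ and $\kappa_{k,k-1}=0$. It follows from~\cite{hzz} that $\kappa_{3,1}=6-4\sqrt2$.

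\begin{thm}\label{perfect}
Let $1\le d<k$ and $K=K(m_1,\dots,m_k)$. Then
$$t_d(K)=\begin{cases}\max\{\sigma_d(K),\lambda_d(K)\}&\text{if }m_1=1,\\ \max\{\sigma_d(K),\lambda_d(K),\kappa_{k,d}\}&\text{if }m_1\ge2.\end{cases}$$
\end{thm}

Note that $\lambda_d(K)$ is given by a finite-dimensional optimisation problem. We have not evaluated $\kappa_{k,d}$ in general. However, it does not depend on $K$, and in each of the following cases we get a closed formula.

\begin{cor}\label{cor}
Let $1\le d<k$ and $K=K(m_1,\dots,m_k)$.
\begin{itemize}
\item If the $m_i$ have a common factor, or all have the same parity, or $\sigma_d(K)\ge1/2$, then $t_d(K)=\max\{\sigma_d(K),1/2\}$.
\item If $m_1=g=1$, then $t_1(K)=\max\{\sigma_1(K),2^{1-k}\}$, and $t_d(K)=\sigma_d(K)$ for $d\ge2$.
\end{itemize}
\end{cor}

For example, $t_1(K(1,2,2,2))=135/343$. Here the three binomial tails are $127/343$, $135/343$ and $125/343$. So, in contrast to the case of matchings, the extremal construction may have an intermediate value of $j$.

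We deduce Theorem~\ref{almost} from the following inequality. Given reals $X_1,\dots,X_r$, we write $X_{[1]}\ge\dots\ge X_{[r]}$ for the same numbers in decreasing order.

\begin{thm}\label{tail}
Let $0<z_1\le\dots\le z_{r+1}$ have sum $1$ and put $Z_j:=z_1+\dots+z_j$. If $X_1,\dots,X_r$ are independent non-negative random variables with $\Ex X_i\le1$, then
$$\Pr\big(z_1X_{[1]}+\dots+z_rX_{[r]}\ge1\big)\le\max_{1\le j\le r}\Pr\big(\Bin(r,Z_j)\ge j\big).$$
\end{thm}

Equality holds if, for the best $j$, each $X_i$ equals $1/Z_j$ with probability $Z_j$ and is $0$ otherwise. The case $z_1=\dots=z_r$ is the setting of Feige's inequality, and there the maximum is attained at $j=1$.

\section{Notation}

We write $|H|$ for the number of vertices of $H$. A \emph{homomorphism} from $K$ to a $k$-graph $R$ is a map $V(K)\to V(R)$ which sends edges to edges. Its \emph{vector} is the element of $\mathbb Z^{V(R)}$ which records the number of preimages of each vertex. We denote the subgroup of $\mathbb Z^{V(R)}$ generated by these vectors by $L(R)$, and the unit vector of a vertex $v$ by $\mathbf e_v$. A \emph{connector} for two vertices $u,v$ of $H$ is a set $S\subseteq V(H)\setminus\{u,v\}$ such that both $H[S\cup\{u\}]$ and $H[S\cup\{v\}]$ have perfect $K$-tilings.

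Given a continuously differentiable function $\psi$, we use the divided differences
$$\psi[a,b]:=\frac{\psi(a)-\psi(b)}{a-b},\qquad\psi[a,b,c]:=\frac{\psi[a,c]-\psi[b,c]}{a-b}\qquad(a\ne b),$$
with $\psi[a,a]:=\psi'(a)$. They are symmetric in their arguments. We put $x_+:=\max\{x,0\}$. The notation $a\ll b$ means that $a$ is positive and sufficiently small in terms of $b$, $K$ and all constants further to the right.

\section{Preliminaries and outline of proof}

As in the proofs of Feige's inequality in~\cite{fu,nw}, our starting point is the following result.

\begin{thm}[Vlassis and Thomas~\cite{vt}]\label{vt}
Let $(D_1,\dots,D_{r+1})$ be uniformly distributed on the simplex of non-negative vectors with sum $1$. For $y\in[0,\infty)^r$ put $F(y):=\Pr(\sum_{i\le r}y_iD_i\le1)$. If $X_1,\dots,X_r$ are independent and non-negative with $\Ex X_i\le1$, then $\Pr(F(X_1,\dots,X_r)\le\alpha)\le\alpha$ for all $\alpha\in[0,1]$.
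\end{thm}

This reduces Theorem~\ref{tail} to a question about the volume cut off from a simplex by a hyperplane. For Feige's inequality this question is answered by Gr\"unbaum-type theorems on convex bodies. These do not see the intermediate values of $j$, so we argue differently. The proofs have four steps.

\medskip\noindent{\bf Step 1:} We write the volume in terms of exponential variables, and show that certain divided differences of an associated function $\psi$ are unimodal (Lemmas~\ref{ident} and~\ref{unimodal}).

\noindent{\bf Step 2:} We bound the volume in terms of a single coordinate of the centroid of the section (Lemma~\ref{key}). This is the heart of the paper, and Theorem~\ref{tail} follows quickly.

\noindent{\bf Step 3:} We deduce Theorem~\ref{almost} by linear programming duality, following the approach used for matchings in~\cite{afh}.

\noindent{\bf Step 4:} We deduce Theorem~\ref{perfect} by absorption. Here we use the idea of Lang~\cite{lang} to check the divisibility and covering conditions on random samples of bounded size.

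\medskip
The use of Lagrange multipliers and unimodality for weighted sums of exponential variables goes back to~\cite{bdhp,sb}; see also~\cite{rsy}. We need the following consequences of total positivity (see~\cite{karlin}).

\begin{fact}\label{tp}
Let $E$ be an exponential variable of mean $1$.
\begin{itemize}
\item[(i)] If $h$ is the density of a linear combination of independent copies of $E$, then every linear combination of three translates of $h$ changes sign at most twice.
\item[(ii)] If $u:\mathbb R\to\mathbb R$ is bounded and continuous and changes sign at most twice, then $\zeta\mapsto\Ex\,u(\zeta E)$ changes sign at most twice.
\end{itemize}
\end{fact}

Both parts are instances of the variation diminishing property of totally positive kernels. In (i) the kernel is $h(s-t)$. In (ii) it is $|\zeta|^{-1}e^{-s/\zeta}$ for $s\zeta>0$ and zero otherwise, which is block diagonal with two totally positive blocks.

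The remaining tools are standard. A \emph{fractional matching} of a hypergraph is a non-negative weighting of its edges such that the edges at each vertex have total weight at most $1$.

\begin{thm}[Kahn~\cite{kahn}]\label{kahn}
For all $m$ and $\eps>0$ there is a $\delta>0$ with the following property. Suppose that an $m$-graph has a fractional matching of total weight $\tau$ in which the edges containing any given pair of vertices have total weight at most $\delta$. Then it has a matching with at least $(1-\eps)\tau$ edges.
\end{thm}

\begin{fact}[see~\cite{erdos}]\label{super}
For all $t_1,\dots,t_q\in\mathbb N$ and $c>0$ there is a $c'>0$ such that the following holds if $|V|=n$ is large. If $\mathcal T\subseteq V^q$ and $|\mathcal T|\ge cn^q$, then there are at least $c'n^{t_1+\dots+t_q}$ choices of disjoint sets $U_1,\dots,U_q$ with $|U_i|=t_i$ and $U_1\times\dots\times U_q\subseteq\mathcal T$.
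\end{fact}

\begin{lemma}[Lo and Markstr\"om~\cite{lm}]\label{absorb}
For all $i\in\mathbb N$ and $\eta,\gamma>0$ there is a $\gamma'>0$ such that the following holds for large $n$. Suppose that every pair of vertices of an $n$-vertex $k$-graph $H$ has at least $\eta n^{im-1}$ connectors of size $im-1$. Then there is a set $A\subseteq V(H)$ with $\gamma n\ge|A|\in m\mathbb Z$ such that $H[A\cup W]$ has a perfect $K$-tiling whenever $W\subseteq V(H)\setminus A$ and $\gamma'n\ge|W|\in m\mathbb Z$.
\end{lemma}

\section{Proof of Theorem~\ref{tail}}

\subsection{Sums of exponential variables}
Let $N:=r+1$ and let $E,E_1,\dots,E_N$ be independent exponential variables of mean $1$. Call $x\in\mathbb R^N$ \emph{mixed} if it has a positive and a negative coordinate. In this case $\sum x_iE_i$ has a positive continuous density $f$. We define
$$G(x):=\Pr\Big(\sum_ix_iE_i\le0\Big),\qquad\phi(\zeta):=\Ex f(-\zeta E),\qquad\psi(\zeta):=1/\phi(\zeta),$$
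and $\phi_i:=\phi(x_i)$. So $\phi(\zeta)$ is the density of $\zeta E+\sum x_iE_i$ at $0$. The dependence of $\phi$ and $\psi$ on $x$ is suppressed, and $\partial_i$ denotes the derivative with respect to $x_i$ with $\zeta$ held fixed.

\begin{lemma}\label{ident}
On the set of mixed vectors, $G$ is continuously differentiable, $\phi$ is jointly continuous in $(x,\zeta)$, and
\begin{equation}\label{first}
\partial_iG=-\phi_i,\qquad\sum_ix_i\phi_i=0,\qquad\sum_i\phi_i=(N-1)\phi(0).
\end{equation}
Where $x$ has at least three non-zero coordinates, $f$ has a bounded continuous derivative, $\phi$ is continuously differentiable in $(x,\zeta)$, and
\begin{align}
\partial_i\log\phi(\zeta)&=-\phi_i\,\psi[\zeta,x_i],\label{deriv}\\
\zeta\phi(\zeta)\psi'(\zeta)+\sum_ix_i\phi_i\,\psi[\zeta,x_i]&=1.\label{ode}
\end{align}
\end{lemma}

\begin{proof}
Let $\chi(u):=\prod_j(1-\mathrm iux_j)^{-1}$. By Fourier inversion,
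$$G(x)=\frac12-\frac1\pi\int_0^\infty\frac{\mathrm{Im}\,\chi(u)}u\,du,\qquad\phi(\zeta)=\frac1{2\pi}\int_{-\infty}^\infty\frac{\chi(u)}{1-\mathrm iu\zeta}\,du.$$
Locally uniformly in $x$ we have $\chi(u)=O(|u|^{-2})$, and $\chi(u)=O(|u|^{-3})$ if there are three non-zero coordinates. This gives the regularity statements and justifies differentiating under the integral sign. Doing so gives $\partial_iG=-\phi_i$ and $\partial_i\phi(\zeta)=\phi[\zeta,x_i]$. The latter is~(\ref{deriv}), since $\phi[a,b]=-\phi(a)\phi(b)\psi[a,b]$.

The last identity in~(\ref{first}) follows by integrating
$$(u\chi)'=\chi\cdot\Big(1-N+\sum_j\frac1{1-\mathrm iux_j}\Big)$$
over the real line. Finally, $G$ is homogeneous of degree $0$ in $x$, and $\phi$ is homogeneous of degree $-1$ in $(x,\zeta)$. Euler's identity now gives $\sum x_i\phi_i=0$ and~(\ref{ode}).
\end{proof}

\begin{lemma}\label{unimodal}
Let $x$ be mixed with at least three non-zero coordinates. Let $a\ne b$ and put $\rho(\zeta):=\psi[a,b,\zeta]$. If $\zeta_1<\zeta_2<\zeta_3$ and $\rho(\zeta_1),\rho(\zeta_3)>0$, then
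$$\rho(\zeta_2)>\min\{\rho(\zeta_1),\rho(\zeta_3)\}.$$
\end{lemma}

\begin{proof}
Let $D$ denote differentiation and let $T_\zeta h(s):=\Ex\,h(s-\zeta E)$. The operator $T_\zeta$ is inverse to $1+\zeta D$, so $T_a-T_\zeta=(\zeta-a)DT_aT_\zeta$. Since $\phi(\zeta)=T_\zeta f(0)$, it follows that $\phi(\zeta)\psi[a,\zeta]=\psi(a)\,(T_\zeta DT_af)(0)$. So for every real $\theta$,
$$\phi(\zeta)(\rho(\zeta)-\theta)=\Ex\,u(-\zeta E),\quad\text{where}\quad u:=\frac{\psi(a)DT_af-\psi(b)DT_bf}{a-b}-\theta f.$$
The density $h:=T_aT_bf$ is twice continuously differentiable, as $a$ and $b$ are not both zero. Moreover, $T_af=(1+bD)h$, $T_bf=(1+aD)h$ and $f=(1+aD)(1+bD)h$. Thus $u$ is a linear combination of $h$, $h'$ and $h''$, and so it is a pointwise limit of linear combinations of three translates of $h$. By Fact~\ref{tp}, first $u$ and then $\rho-\theta$ change sign at most twice.

As $\zeta$ tends to $\infty$ or $-\infty$, the quantity $|\zeta|\phi(\zeta)$ tends to $G(x)$ or $1-G(x)$ respectively. So $\psi(\zeta)=O(|\zeta|)$ and $\rho(\zeta)\to0$. Put $\theta_0:=\min\{\rho(\zeta_1),\rho(\zeta_3)\}$. If $\rho(\zeta_2)<\theta_0$, then a positive $\theta$ between these two numbers gives four sign changes. This proves the lemma with $\ge$ in place of $>$.

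Suppose now that $\rho(\zeta_2)=\theta_0$. By what we have just shown, $\rho\ge\theta_0$ on $[\zeta_1,\zeta_3]$, and $\rho$ cannot exceed $\theta_0$ on both sides of $\zeta_2$. So $\rho=\theta_0$ on some interval. But $\rho$ is analytic on $(0,\infty)$ and on $(-\infty,0)$. Hence $\rho=\theta_0$ on one of these half-lines, which contradicts $\rho(\zeta)\to0$.
\end{proof}

\subsection{A bound in terms of the smallest coordinate}
For $1\le\ell<N$ let $B_\ell:=(E_1+\dots+E_\ell)/(E_1+\dots+E_N)$. Given a mixed vector $x$ whose smallest coordinate is $-1$, put
$$c(x):=\frac{\phi(-1)}{(N-1)\phi(0)}=\frac{\phi(-1)}{\sum_i\phi_i}.$$

\begin{lemma}\label{key}
Let $x\in[-1,\infty)^N$ be mixed, and suppose that its last $\ell_0\ge1$ coordinates equal $-1$. Then there is an integer $\ell$ with $\ell_0\le\ell<N$ such that
$$G(x)\le\Pr\big(B_\ell\ge\ell\,c(x)\big).$$
\end{lemma}

\begin{proof}
Let $\alpha:=G(x)$, so $0<\alpha<1$. Let $\mathcal X$ be the set of all mixed $y\in[-1,\infty)^N$ whose last $\ell_0$ coordinates equal $-1$ and for which $G(y)=\alpha$. For such vectors, $G$ tends to $0$ as the largest coordinate tends to $\infty$, and to $1$ as it tends to $0$. So $\mathcal X$ is compact. Choose $y\in\mathcal X$ for which $c^*:=c(y)$ is maximum. It suffices to prove the lemma for $y$. Let $\xi>0$ be its largest coordinate. By~(\ref{first}),
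\begin{equation}\label{average}
\sum_i(\xi-y_i)\frac{\phi_i}{(N-1)\phi(0)}=\xi.
\end{equation}

Suppose first that $\ell$ coordinates of $y$ equal $-1$ and all others equal $\xi$. Then~(\ref{average}) gives $\ell c^*=\xi/(1+\xi)$, and so $G(y)=\Pr(B_\ell\ge\ell c^*)$.

Suppose next that $y$ has just one positive coordinate. Then $f(s)=f(0)e^{-s/\xi}$ for $s\ge0$, and so $(N-1)c^*=\xi/(1+\xi)$. Lowering all other coordinates to $-1$ does not decrease $G$. Hence $G(y)\le\Pr(B_{N-1}\ge(N-1)c^*)$.

So we may assume that $y$ takes at least three values and has at least two positive coordinates. We will derive a contradiction. Note that $y$ and all nearby vectors have at least three non-zero coordinates. Put $\rho(\zeta):=\psi[-1,0,\zeta]$. If $y_i>-1$, then~(\ref{first}) and~(\ref{deriv}) give
\begin{equation}\label{grad}
\partial_iG=-\phi_i\qquad\text{and}\qquad\partial_i\log c=\phi_i\,\rho(y_i).
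\end{equation}
So by the method of Lagrange multipliers there is a $\theta$ such that $\rho(y_i)=\theta$ whenever $y_i>-1$. Let
$$Q(\zeta):=\psi(\zeta)-\zeta(\zeta+1)(\rho(\zeta)-\theta).$$
This is the polynomial $\theta\zeta^2+Q'(0)\zeta+Q(0)$ which agrees with $\psi$ at $-1$ and $0$. It also agrees with $\psi$ at every $y_i$. As $\sum y_i\phi_i=0$, we have
$$\sum_iy_i\phi_i\,Q[\zeta,y_i]=\theta\sum_iy_i^2\phi_i$$
for all $\zeta$. By~(\ref{ode}), the left-hand side equals $1$ when $\zeta=0$. Thus
\begin{equation}\label{Qsum}
\theta>0\qquad\text{and}\qquad\sum_iy_i\phi_i\,Q[\zeta,y_i]=1\quad\text{for all }\zeta.
\end{equation}

\begin{claim}\label{single}
The vector $y$ takes exactly three values $-1<\eta<\xi$, and it takes the value $\eta$ only once.
\end{claim}

By Lemma~\ref{unimodal}, $\rho$ takes the value $\theta$ at most twice. So there is just one value $\eta$ strictly between $-1$ and $\xi$. Fix $\eta^*\in(\eta,\xi)$. Lemma~\ref{unimodal} also shows that $\rho(\eta^*)>\theta$.

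Suppose that $y_1=y_2=\eta$, say. Keep all other coordinates fixed and move these two according to $\dot y_1=\psi(y_1)$ and $\dot y_2=-\psi(y_2)$, where $\psi$ and $\rho$ now refer to the current vector. By~(\ref{grad}), $G$ stays constant and $\log c$ changes at rate $\rho(y_1)-\rho(y_2)$. At all small positive times we have $y_2<y_1<\eta^*$ and, by continuity, $0<\rho(y_1),\rho(y_2)<\rho(\eta^*)$. So $\rho(y_1)>\rho(y_2)$ by Lemma~\ref{unimodal}. Thus $c$ increases, contrary to the choice of $y$. This proves Claim~\ref{single}.

\medskip
Let $\ell$ and $j$ be the numbers of coordinates of $y$ which equal $-1$ and $\xi$ respectively.

\begin{claim}\label{middle}
$\phi(\eta)>\phi(-1)$.
\end{claim}

We first show that
\begin{equation}\label{slopes}
(\ell+1)\psi'(-1)=\ell\,Q'(-1)\qquad\text{and}\qquad2\psi'(\eta)=Q'(\eta).
\end{equation}
Let $\zeta$ be a value which $y$ takes exactly $\nu$ times. We have $\psi[\zeta,y_i]=Q[\zeta,y_i]$ unless $y_i=\zeta$. So subtracting~(\ref{Qsum}) from~(\ref{ode}) gives
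$$\zeta\phi(\zeta)\big(\psi'(\zeta)+\nu(\psi'(\zeta)-Q'(\zeta))\big)=0.$$
This proves~(\ref{slopes}) unless $\eta=0$. If $\eta=0$ then $\rho(0)=\theta$, and so $\psi'(0)=Q'(0)$. Subtract from~(\ref{ode}) its instance at $0$, divide by $\zeta$ and let $\zeta\to0$. We obtain
$$\phi(0)\psi'(0)=-\sum_{y_i\ne0}y_i\phi_i\,\psi[y_i,0,0]=-\theta\sum_iy_i\phi_i=0.$$
So~(\ref{slopes}) holds in this case too.

Now put $\tilde\rho(\zeta):=\psi[-1,\eta,\zeta]$, $\Delta:=\eta+1$ and $s:=\psi[-1,\eta]=Q[-1,\eta]$. Then
\begin{align*}
\psi'(-1)&=s-\Delta\tilde\rho(-1),&\psi'(\eta)&=s+\Delta\tilde\rho(\eta),\\
Q'(-1)&=s-\Delta\theta,&Q'(\eta)&=s+\Delta\theta.
\end{align*}
Substituting into~(\ref{slopes}), and using that $\psi=Q$ at $-1$, $\eta$ and $\xi$, we find that
$$\tilde\rho(-1)=\frac{\ell\theta+s/\Delta}{\ell+1},\qquad\tilde\rho(\eta)=\frac{\theta-s/\Delta}2,\qquad\tilde\rho(\xi)=\theta.$$
If $s\ge0$, then $\tilde\rho(-1)$ and $\tilde\rho(\xi)$ are both at least $\theta/2$, while $\tilde\rho(\eta)\le\theta/2$. This contradicts Lemma~\ref{unimodal}. So $s<0$, which proves Claim~\ref{middle}.

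\medskip
To obtain the final contradiction, consider all $y'\in\mathcal X$ which consist of $j$ coordinates equal to some $\xi'$, followed by one coordinate $\eta'\in[-1,\xi']$ and then $\ell$ coordinates equal to $-1$. They form a compact set, which we may assume contains $y$. Define
$$\bar c(y'):=\frac{\xi'}{\ell(1+\xi')+(\xi'-\eta')}.$$
Apply~(\ref{average}) to $y'$. It shows that $\bar c(y')$ is the average of $c(y')$ and $c(y')\phi(\eta')/\phi(-1)$ with weights proportional to $\ell(1+\xi')$ and $\xi'-\eta'$. So $\bar c(y)>c^*$ by Claim~\ref{middle}.

Choose $y'$ for which $\bar c(y')$ is maximum. We will show that $\bar c(y')=c(y')$, which is impossible since $c(y')\le c^*$. This is clear if $\eta'\in\{-1,\xi'\}$. Otherwise, as functions of $(\eta',\xi')$, the gradient of $1/\bar c=\ell+1+(\ell-\eta')/\xi'$ is parallel to the gradient $-(\phi(\eta'),j\phi(\xi'))$ of $G$. This means that
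$$j\xi'\phi(\xi')=(\ell-\eta')\phi(\eta').$$
By~(\ref{first}) the left-hand side equals $\ell\phi(-1)-\eta'\phi(\eta')$. So $\phi(\eta')=\phi(-1)$, and again $\bar c(y')=c(y')$.
\end{proof}

\subsection{Deducing the inequality}
Let $\alpha$ denote the right-hand side in Theorem~\ref{tail}. The variable $1-B_{N-j}$ is distributed as the $j$th smallest of $r$ independent uniform points of $[0,1]$. Thus
\begin{equation}\label{beta}
\Pr(B_{N-j}\ge1-Z_j)=\Pr(\Bin(r,Z_j)\ge j)\le\alpha\qquad(1\le j\le r).
\end{equation}

\begin{claim}\label{simplex}
If $x_1\ge\dots\ge x_N=-1$ and $\sum z_ix_i\ge0$, then $G(x)\le\alpha$.
\end{claim}

Subtracting a positive constant from all coordinates increases $G$, and rescaling does not change it. So we may assume that $\sum z_ix_i=0$. These vectors $x$ are mixed and form a compact set, so we may also assume that $x$ maximises $G$ among them.

Let $I:=\{i:x_i=-1\}$, $\ell_0:=|I|$ and $z_I:=\sum_{i\in I}z_i$. Define $v$ by $v_i:=1-z_I$ for $i\in I$ and $v_i:=-z_I$ otherwise. If $|\tau|$ is small, then $x+\tau v$ is non-increasing and orthogonal to $z$, and so a positive multiple of it lies in our compact set. Hence $\sum v_i\phi_i=0$ by~(\ref{first}). In other words, $c(x)=z_I/\ell_0$ is the average of the last $\ell_0$ of the $z_i$. Since $z$ is non-decreasing, it follows that $\ell c(x)\ge1-Z_{N-\ell}$ for all $\ell_0\le\ell<N$. Lemma~\ref{key} and~(\ref{beta}) now prove Claim~\ref{simplex}.

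\medskip
Finally, suppose that $y\in[0,\infty)^r$ and $\sum z_iy_{[i]}\ge1$. Then $x:=(y_{[1]}-1,\dots,y_{[r]}-1,-1)$ satisfies the hypothesis of Claim~\ref{simplex}. The vector $(E_1,\dots,E_N)/\sum E_i$ is uniformly distributed on the simplex, so the function in Theorem~\ref{vt} satisfies $F(y)=G(x)\le\alpha$. Thus the event in Theorem~\ref{tail} implies that $F(X_1,\dots,X_r)\le\alpha$, and so it has probability at most $\alpha$. \qed

\section{Proof of Theorem~\ref{almost}}\label{secalmost}

Put $r:=k-d$ and choose constants
$$1/n_0\ll1/C\ll\gamma'\ll\gamma\ll\eps.$$
Let $\mathcal C$ be the $m$-graph on $V:=V(H)$ whose edges are the vertex sets of the copies of $K$. Consider the fractional matchings of $\mathcal C$ in which each edge has weight at most $Cn^{1-m}$. In any of these, the edges containing a given pair of vertices have total weight at most $C/n$. So if one of them has total weight at least $(\beta-\eps/2)n/m$, then we are done by Theorem~\ref{kahn}. Otherwise linear programming duality gives a function $w:V\to[0,\infty)$ such that
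\begin{equation}\label{dual}
\sum_{v\in V}w(v)+Cn^{1-m}\sum_{A\in\mathcal C}\Big(1-\sum_{v\in A}w(v)\Big)_+<(\beta-\eps/2)\frac nm.
\end{equation}
By truncating, we may assume that $w\le1$. Call an edge of $H$ \emph{light} if its vertices have an ordering $v_1,\dots,v_k$ with $\sum m_iw(v_i)<1-\gamma$.

\begin{claim}\label{light}
At most $\gamma'n^k$ edges are light.
\end{claim}

Suppose not. Split $V$ into at most $3m/\gamma$ classes, on each of which $w$ varies by at most $\gamma/(2m)$. Then there are classes $V_1,\dots,V_k$, not necessarily distinct, such that at least $\gamma'(\gamma/3m)^kn^k$ tuples in $V_1\times\dots\times V_k$ are orderings which witness a light edge. By Fact~\ref{super}, at least $c'n^m$ members of $\mathcal C$ span a copy of $K$ whose $i$th class lies in $V_i$ for each $i$. Here $c'>0$ does not depend on $C$. Each of these members has weight less than $1-\gamma/2$. So the left-hand side of~(\ref{dual}) is at least $Cc'\gamma n/2>n$. This contradiction proves Claim~\ref{light}.

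\medskip
Let $U$ consist of $\lceil\gamma n\rceil$ vertices of smallest weight, and let $w_0$ be the largest weight in $U$. By Claim~\ref{light} and averaging, some $d$-set $S\subseteq U$ lies in at most $\frac\eps2\binom nr$ light edges. Choose $v_1,\dots,v_r\in V$ independently and uniformly at random. By the degree condition,
\begin{equation}\label{heavy}
\Pr\big(S\cup\{v_1,\dots,v_r\}\text{ is an edge which is not light}\big)\ge\sigma_d(K,\beta)+\eps/3.
\end{equation}
Put $X_i:=(w(v_i)-w_0)_+$ and $\mu:=\beta(1-\gamma-mw_0)/m$. Only vertices of $U$ have weight below $w_0$, so~(\ref{dual}) gives
$$m\,\Ex X_i<\beta-\eps/2-mw_0+2m\gamma<\beta-\gamma-mw_0\le m\mu.$$
In particular $\mu>0$.

Suppose that the event in~(\ref{heavy}) occurs. Order the edge by listing the $v_i$ in decreasing order of weight, followed by $S$. As the edge is not light, $\sum_{i\le r}m_iX_{[i]}+mw_0\ge1-\gamma$. Writing $z_i:=\beta m_i/m$ for $i\le r$, this says that
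$$\sum_{i\le r}z_iX_{[i]}\ge\mu.$$
Since $r<k$, we have $z_{r+1}:=1-\beta M_r/m\ge\beta m_k/m\ge z_r$. So we can apply Theorem~\ref{tail} to the variables $X_i/\mu$. It shows that the probability in~(\ref{heavy}) is at most $\sigma_d(K,\beta)$, a contradiction. \qed

\section{Proof of Theorem~\ref{perfect}}

\subsection{Lower bounds}
The constructions below are the natural extensions of those in~\cite{mycroft,hzz}. The example after Theorem~\ref{almost} gives $t_d(K)\ge\sigma_d(K)$. If $m_1\ge2$ then a lonely vertex lies in no copy of $K$, and so $t_d(K)\ge\kappa_{k,d}$. (We can ensure that $m$ divides $n$ by deleting fewer than $m$ other vertices.) If $d=1$, then two disjoint complete $k$-graphs whose orders are close to $n/2$ but not divisible by $m$ show that $t_1(K)\ge2^{1-k}$.

Now take $p$, $Y$ and $b$ as in the definition of $\lambda_{k,d}(p)$. For each $a$ in the support of $Y$, give the label $a$ to $\Pr(Y=a)n+O(1)$ vertices. Let $H$ consist of all $k$-sets whose labels sum to $b$. Then $\delta_d(H)/\binom n{k-d}$ tends to the minimum in the definition of $\lambda_{k,d}(p)$. In any copy of $K$ in $H$, the labels are constant on each class.

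If $p$ divides $g$, then the labels of every copy of $K$ therefore sum to $m_1b$. So a perfect tiling forces the sum of all labels to be $m_1bn/m$, and we can violate this by changing at most one label. Hence $t_d(K)\ge\lambda_{k,d}(p)$.

If $h:=\gcd(m_1,\dots,m_k)>1$, let $Y$ be uniform on $\mathbb Z_2$ and make the number of vertices with label $1$ indivisible by $h$. Again there is no perfect tiling, so $t_d(K)\ge1/2$. Altogether, $t_d(K)\ge\lambda_d(K)$.

\subsection{Lattices}

\begin{lemma}\label{lattice}
Let $1/q\ll\eps$ and let $R$ be a $k$-graph on $q$ vertices with $\delta_d(R)\ge(\lambda_d(K)+\eps)\binom q{k-d}$. Then $L(R)$ contains every integer vector whose coordinates sum to $0$.
\end{lemma}

\begin{proof}
We have to show that $\mathbf e_u-\mathbf e_v\in L(R)$ for all vertices $u,v$. By double counting, $\delta_1(R)\ge(\lambda_d(K)+\eps/2)\binom q{k-1}$.

Suppose first that $\lambda_d(K)=1/2$. Then some $(k-1)$-set $T$ forms an edge with both $u$ and $v$. Map the last $k-1$ classes of $K$ to the vertices of $T$, and all but one vertex of the first class to $u$. The remaining vertex can be sent to either $u$ or $v$. So $\mathbf e_u-\mathbf e_v\in L(R)$.

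Now suppose that $\lambda_d(K)<1/2$. Then $g$ is odd and $\gcd(m_1,g)=\gcd(m_1,\dots,m_k)=1$. Write $[v]$ for the image of $\mathbf e_v$ in $\mathbb Z^{V(R)}/L(R)$. For every ordering $v_1,\dots,v_k$ of an edge we have $\sum m_i[v_i]=0$. Comparing orderings which differ by a transposition shows that $g([u]-[v])=0$ whenever $u$ and $v$ lie in a common edge. Moreover, $R$ is connected. This is clear if $d\ge2$, and follows from $\lambda_1(K)\ge2^{1-k}$ if $d=1$.

Fix a vertex $v_0$ and put $\chi(v):=[v]-[v_0]$. We have shown that the group $\Gamma$ generated by all the $\chi(v)$ is annihilated by $g$. Since $m_i\equiv m_1\pmod g$, every edge $e$ satisfies
$$m_1\sum_{v\in e}\chi(v)=-m[v_0].$$
As $m_1$ is coprime to $g$, the sum $\sum_{v\in e}\chi(v)$ is the same for all edges $e$.

Suppose for a contradiction that $\Gamma$ is non-trivial. Then it maps onto $\mathbb Z_p$ for some prime $p$ dividing $g$. This gives a non-constant labelling of $V(R)$ by $\mathbb Z_p$ in which all edges have the same sum $b$. Let $V'$ be the set of vertices whose label occurs at least $d$ times. So at most $pd$ vertices lie outside $V'$, and hence every vertex lies in an edge whose other vertices are all in $V'$. If the labelling were constant on $V'$, it would therefore be constant on $V(R)$. So the label $Y$ of a uniformly random vertex of $V'$ is non-constant.

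Choose $a_1,\dots,a_d$ in the support of $Y$ which attain the minimum in the definition of $\lambda_{k,d}(p)$ for this $Y$ and $b$. There is a $d$-set with these labels, and it lies in at most $(\lambda_{k,d}(p)+O(1/q))\binom q{k-d}$ edges. This contradicts the degree condition.
\end{proof}

\subsection{Finding a perfect tiling}
Let $\delta$ be the maximum on the right-hand side in Theorem~\ref{perfect}. Choose constants
$$1/n\ll\gamma'\ll\eta\ll1/i\ll1/q\ll\gamma\ll\eps.$$
Suppose that $m$ divides $n$ and that $H$ is an $n$-vertex $k$-graph with $\delta_d(H)\ge(\delta+\eps)\binom n{k-d}$.

\begin{claim}\label{connect}
Any two vertices $u,v$ of $H$ have at least $\eta n^{im-1}$ connectors of size $im-1$.
\end{claim}

Choose $w_1,\dots,w_{q-2}\in V(H)$ independently and uniformly at random. Fix $d$ positions in the list $u,v,w_1,\dots,w_{q-2}$, and condition on distinct vertices in these positions. Consider the number of $(k-d)$-sets of further random positions which complete them to an edge. Its expectation is at least $(\delta+3\eps/4)\binom q{k-d}$, and it changes by at most $q^{k-d-1}$ if one vertex is altered. So McDiarmid's inequality and a union bound show that with probability at least $1/2$, the $q$ vertices are distinct and induce a $k$-graph of minimum $d$-degree at least $(\delta+\eps/2)\binom q{k-d}$.

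By the pigeonhole principle, at least $2^{-q^k}n^{q-2}$ tuples $(w_1,\dots,w_{q-2})$ induce, together with $u$ and $v$, the same labelled $k$-graph $R$ of this kind. Let $\mathcal T$ be the set of these tuples and let $R':=R-\{u,v\}$.

There is a homomorphism from $K$ to $R-v$ in which $u$ has exactly one preimage. If $m_1=1$, this holds since $u$ lies in an edge of $R-v$. If $m_1\ge2$, then $\delta\ge\kappa_{k,d}$, so $u$ is not lonely in $R-v$. Thus some $(k-1)$-set forms an edge both with $u$ and with another vertex $u'$, and we can send one vertex of the first class to $u$ and the rest of it to $u'$. Write the vector of this homomorphism as $\mathbf e_u+\mathbf a_u$, and define $\mathbf a_v$ in the same way.

Both $\mathbf a_u$ and $\mathbf a_v$ lie in $\mathbb Z^{V(R')}$ and have coordinate sum $m-1$. So $\mathbf a_u-\mathbf a_v\in L(R')$ by Lemma~\ref{lattice}. Hence we can write
$$\mathbf s:=\mathbf a_u+\mathbf b_1+\dots+\mathbf b_{i-1}=\mathbf a_v+\mathbf b'_1+\dots+\mathbf b'_{i-1},$$
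where all $\mathbf b_j$ and $\mathbf b'_j$ are vectors of homomorphisms from $K$ to $R'$. (The number of terms needed is bounded in terms of $q$, and we can add the same vector to both sides until there are exactly $i-1$.)

By Fact~\ref{super} there are at least $c'n^{im(q-2)}$ choices of disjoint $im$-sets $U_1,\dots,U_{q-2}$ whose product lies in $\mathcal T$, where $c'>0$ depends only on $q$, $i$ and $m$. For each choice, pick a set $S$ whose intersection sizes with the $U_j$ are given by $\mathbf s$. Then $|S|=im-1$. The two expressions for $\mathbf s$ give perfect $K$-tilings of $H[S\cup\{u\}]$ and $H[S\cup\{v\}]$, so $S$ is a connector. Each $S$ arises from $O(n^{im(q-2)-|S|})$ choices, and Claim~\ref{connect} follows.

\medskip
Let $A$ be the set given by Lemma~\ref{absorb}. Since $|A|\le\gamma n$, we have $\delta_d(H-A)\ge(\sigma_d(K)+\eps/2)\binom n{k-d}$. By Theorem~\ref{almost} with $\beta=1$, there is a $K$-tiling of $H-A$ which leaves a set $W$ of at most $\gamma'n$ vertices uncovered. The size of $W$ is divisible by $m$, so $H[A\cup W]$ has a perfect $K$-tiling. Together these form a perfect $K$-tiling of $H$. \qed

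\medskip
Corollary~\ref{cor} is immediate, as $\lambda_d(K)$ and $\kappa_{k,d}$ are at most $1/2$ and $\lambda_{k,d}(2)=1/2$.

\medskip\noindent{\bf Remark.}
The assumption $d\ge1$ was needed in Section~\ref{secalmost} only to ensure that $z_{r+1}\ge z_r$. Taking $S=\emptyset$ and $w_0=0$, the same proof gives the case $d=0$ of Theorem~\ref{almost} whenever $\beta\le m/(m+m_k)$. Here $\delta_0(H)$ is the number of edges, so in this range we obtain an asymptotic analogue of the Erd\H{o}s matching conjecture for $K$-tilings.

Also, every $k$-partite $k$-graph $F$ is a spanning subgraph of some $K(m_1,\dots,m_k)$, and so our upper bounds apply to $F$. In particular, $t_d(F)\le\max\{1/2,\sigma_d(K)\}$. Theorem~\ref{almost} remains best possible for $F$ if, for some $j$ attaining the maximum, no set of fewer than $M_j$ vertices meets every edge of $F$ in at least $j$ vertices. The thresholds for other $F$, and the value of $\kappa_{k,d}$ in general, remain open.

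\end{document}
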